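\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Binary representations and the Levin--Schnorr theorem\\ for arbitrary measures over metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
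\maketitle

\begin{abstract}
Hoyrup and Rojas proved that a computable metric space $X$ with a computable probability measure is isomorphic to the Cantor space, and deduced a characterization of randomness by complexity. We determine what happens for arbitrary measures. We show that one binary representation of $X\times[0,1]$ serves all the measures $\mu\times\lambda$, that the extra coordinate cannot be removed, and that it yields an exact expression of the universal uniform test by prefix complexity on every $X$. We show that G\'acs's formula holds for all measures with shrinking cells of $X$ itself if and only if $X$ is effectively finite-dimensional. On a space containing the Hilbert cube, even the Levin--Schnorr criterion fails, whatever countable family of open sets is used.
\end{abstract}

\section{Introduction}

On the Cantor space with a computable measure $\mu$, randomness is incompressibility. This is the Levin--Schnorr theorem. In the exact form due to G\'acs \cite{Gac80}, it says that the randomness deficiency of a sequence $\omega$ is
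\begin{equation}\label{classical}
\sup_n\bigl(-\log\mu[\omega\rs n]-K(\omega\rs n)\bigr)+O(1),
\end{equation}
where $K$ is prefix complexity. Levin \cite{Lev76} and G\'acs \cite{Gac05} defined the deficiency for all measures at once by means of \emph{uniform tests}. Hoyrup and Rojas \cite{HR09} proved that every computable metric space has a universal uniform test. They also proved that every computable metric space with a \emph{computable} measure has a binary representation, which identifies it with the Cantor space and carries the Levin--Schnorr theorem over to it. Thus randomness is defined for every measure, while its description by binary expansions and complexity was obtained for computable ones.

Later work refined the computable case: an atomless computable probability space is isomorphic to the Lebesgue space \cite{GHR11}, and complexity characterizations extend to certain topological spaces \cite{Miy14}. For a non-computable $\mu$ one can relativize to a description of $\mu$. By a theorem of Day and Miller \cite{DM13} (see Rute \cite{Rut18} for general spaces), a point is $\mu$-random exactly when it is random relative to some description. But that description depends on the point, and, as Rute observes, the resulting decomposition into cells is computed from the description and is not a function of the measure.

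The lack of a simple expression of the general universal test by complexity is one of the issues listed by G\'acs in \cite{Gac05}. He obtains one for discrete spaces with arbitrary measures, and for spaces with a cell decomposition with computable measures. For arbitrary measures there are also expressions as infinite sums, over basic functions \cite{Gac05,Gac21} or, on the Cantor space, over prefixes \cite{BGHRS11}. On the Cantor space one can also use continuous semimeasures (see \cite{Can26} for a recent account). To our knowledge, the form (\ref{classical}) has not been proved uniformly in the measure even on the Cantor space.

In this article $X$ is any computable metric space, $\mu$ is any Borel probability measure on $X$, and $\lambda$ is the Lebesgue measure on $[0,1]$. We first prove the following points:
\begin{itemize}
\item one binary representation of $X\times[0,1]$ serves all the measures $\mu\times\lambda$, and these spaces are isomorphic to the uniform Cantor space by maps computed from $\mu$ (theorem \ref{thm_binary});
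\item the deficiency of $x$ with respect to $\mu$ is the infimum over $u$ of expression (\ref{classical}) for the expansion of $(x,u)$, with complexity conditioned on $\mu$, up to a constant that depends only on $X$ (theorem \ref{thm_formula}).
\end{itemize}

One would like both statements without the auxiliary coordinate $u$. We show that both then become false, and we locate the obstructions:
\begin{itemize}
\item the isomorphism theorem fails for some measure on every space containing a non-trivial continuum, and for some atomless measure on the square; a computable factor restores it in general if and only if that factor is atomless (theorem \ref{thm_needed});
\item formula (\ref{classical}) holds uniformly in $\mu$, for some shrinking system of cells of $X$, if and only if $X$ is effectively finite-dimensional; for effectively compact $X$ this just means $\dim X<\infty$ (theorem \ref{thm_dimension});
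\item if $X$ contains a Hilbert cube, as $C[0,1]$ does, then for every countable family of open sets there are a measure and a non-random point at which the supremum is less than $1$ (theorem \ref{thm_hilbert}).
\end{itemize}

Several ingredients come from elsewhere. The encoding and decoding maps of theorem \ref{thm_binary} are those of \cite{HR09}; the addition is a setting in which they need not depend on the measure. The role of the extra coordinate is related to the almost totality of continuous degrees \cite{AIMS19}. Theorem \ref{thm_needed} adapts Levin's neutral measures \cite{Lev76,Gac05,DM13}. That topological dimension limits what can be computed from a point is known from the work of Miller \cite{Mil04} and of Kihara and Pauly \cite{KP22}.

Section \ref{sec_basic} fixes the definitions. Section \ref{sec_cells} proves the covering lemma behind all our formulas and applies it to the Cantor space and to Euclidean spaces. Section \ref{sec_binary} is about binary representations, and section \ref{sec_dim} about dimension.

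\section{Basic definitions}\label{sec_basic}

\subsection{Computable metric spaces and measures}

We use the framework of \cite{HR09}, and cite its statements by their numbers in the arXiv version. A \defin{computable metric space} is a complete metric space $(X,d)$ with a dense sequence of \defin{ideal points} $s_i$ whose distances are uniformly computable. If $X$ is infinite, the $s_i$ can be taken distinct. A point is described by a fast Cauchy sequence of ideal points. An \defin{ideal ball} has an ideal center and a positive rational radius, and an \defin{r.e.\ open set} is the union of an r.e.\ family of ideal balls. A $\Pi^0_2$-set is the intersection of a sequence of uniformly r.e.\ open sets. We write $\overline B(x,r)=\{y:d(x,y)\le r\}$.

The set $\M(X)$ of Borel probability measures is a computable metric space for the weak topology. The Dirac mass at $x$ is written $\Delta_x$. Logarithms are in base $2$, and $a/0=\infty$ for $a>0$. We use three facts.

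\begin{description}
\item[(F1)] The integral of a non-negative lower semi-computable function is lower semi-computable, uniformly in the measure and the function. Hence the measure of an r.e.\ open set is lower semi-computable, that of its complement is upper semi-computable, and integrals of bounded computable functions are computable. Conversely, a description of $\mu$ can be computed from lower semi-computations of the measures of r.e.\ open sets \cite[sections 4.2 and 4.3]{HR09}.
\item[(F2)] A non-negative function that is lower semi-computable on a subset of a computable metric space extends to a lower semi-computable function on the whole space \cite[lemma 3.2.1]{HR09}.
\item[(F3)] Every r.e.\ open set is $\{h>0\}$ for a computable $1$-Lipschitz function $h$ with values in $[0,1]$, uniformly. Indeed, sum the functions $2^{-j-1}\min\{1,(r-d(s,\cdot))^+\}$, where $B(s,r)$ is the ball enumerated at stage $j$, if there is one.
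\end{description}

Let $p$ be a point of a computable metric space $P$. A subset of $Y$ is \defin{$p$-r.e.\ open}, or \defin{$p$-$\Pi^0_2$}, if it is the section at $p$ of an r.e.\ open, or $\Pi^0_2$, subset of $P\times Y$. A point or a function is \defin{$p$-computable} if one algorithm computes it from \emph{every} description of $p$.

\begin{definition}
A \defin{$p$-morphism} $F:(Y,\alpha)\to(Y',\beta)$ is a $p$-computable measure-preserving map whose domain $D_F$ is a $p$-$\Pi^0_2$-set of full measure. A \defin{$p$-isomorphism} is a pair $(F,G)$ of $p$-morphisms in opposite directions with $G\circ F=\mathrm{id}$ on $F^{-1}(D_G)$ and $F\circ G=\mathrm{id}$ on $G^{-1}(D_F)$. We omit $p$ when no parameter is used.

A \defin{binary representation} of $(Y,\alpha)$ is a surjective morphism $\delta:(2^\omega,\alpha_\delta)\to(Y,\alpha)$ for which there is a dense full-measure $\Pi^0_2$-set of points having a unique preimage, or \defin{expansion}, and $\delta^{-1}$ is computable on this set.
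\end{definition}

For computable measures these are the notions of \cite{HR09}. The composition of two $p$-isomorphisms is a $p$-isomorphism.

\subsection{Uniform tests}

A \defin{uniform test} is a lower semi-computable function $T:\M(X)\times X\to[0,\infty]$ with $\int T(\mu,x)\,d\mu(x)\le1$ for all $\mu$. We fix a universal uniform test $\bt$, that is, one which dominates every other up to a constant factor \cite[theorem 6.1.2]{HR09}. The \defin{deficiency} is $\bd(x|\mu)=\log\bt(\mu,x)$, and $x$ is \defin{$\mu$-random} if $\bd(x|\mu)<\infty$. Combining (F2) with \cite[lemma 6.1.1]{HR09} gives:

\begin{description}
\item[(F4)] Let $A\subseteq\M(X)$, and let $H\ge0$ be lower semi-computable on $A\times X$ with $\int H(\mu,\cdot)\,d\mu\le1$ for all $\mu\in A$. Then there is a constant $C$ with $H\le C\,\bt$ on $A\times X$.
\end{description}

We also use the elementary inequality, valid for every real measurable function $h$,
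\begin{equation}\label{pvalue}
\mu\bigl\{x:\mu\{y:h(y)\le h(x)\}\le a\bigr\}\le a .
\end{equation}
The next lemma is the version of \cite[lemma 6.2.1]{HR09} for arbitrary measures.

\begin{lemma}\label{lem_full}
Every $\mu$-random point lies in every $\mu$-r.e.\ open set of full measure.
\end{lemma}

\begin{proof}
By (F3) the set is $U=\{x:h(\mu,x)>0\}$ with $h\ge0$ computable on $\M(X)\times X$. The function $g(\nu,x)=\nu\{y:h(\nu,y)\le h(\nu,x)\}$ is upper semi-computable. By (\ref{pvalue}), the number of $k\ge1$ with $g(\nu,x)<2^{-k}$ is a uniform test. If $x\notin U$ then $g(\mu,x)=\mu(X\setminus U)=0$, so this test is infinite at $(\mu,x)$.
\end{proof}

\subsection{Complexity relative to a measure}

Let $P$ be a computable metric space. Among the lower semi-computable functions $w:\N\times P\to[0,1]$ with $\sum_iw(i,p)\le1$ for all $p$, there is one which dominates all others up to constant factors \cite{Gac05,BGHRS11}. To construct it, write each non-negative lower semi-computable $w$ as an increasing limit of computable functions $w_s$ vanishing for $i>s$. Replace $w$ by $\frac12\sup\{w_s(i,p):\sum_jw_s(j,p)<2\}$, and take a mixture of the results.

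We denote this function by $\bm(i|p)$; it is positive. Following G\'acs, we put
\[
K(i|p)=-\log\bm(i|p).
\]
Words and ideal balls are identified with their numbers. If $p$ is computable, $K(i|p)$ is the usual prefix complexity of $i$, up to a constant depending on $p$.

\section{Cells and grids}\label{sec_cells}

\subsection{Definitions}

The measure of a cell is not a continuous function of $\mu$ in general, so we give each cell an open and a closed version.

\begin{definition}
A \defin{system of cells} on $X$ is a sequence of pairs $V_i\subseteq F_i$ such that the sets $V_i$ and $X\setminus F_i$ are uniformly r.e.\ open. \defin{G\'acs's formula holds} for the system if
\begin{equation}\label{gacs}
\bd(x|\mu)=\sup_{i:\,x\in V_i}\bigl(-\log\mu(F_i)-K(i|\mu)\bigr)+O(1),
\end{equation}
with a constant independent of $x$ and $\mu$.
\end{definition}

The inequality $\ge$ in (\ref{gacs}) is always true, because $\sum_i1_{V_i}(x)\,\bm(i|\mu)/\mu(F_i)$ is a uniform test. For the converse we need covers with bounded overlap.

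\begin{definition}
A \defin{grid of order $N$} on $X$ is a sequence $(U_i)$ of non-empty uniformly r.e.\ open sets, with a computable \defin{level} function $\ell:\N\to\N$, such that for every $n$:
\begin{itemize}
\item the sets $U_i$ of level $n$ cover $X$ and have diameter at most $2^{-n}$;
\item no point belongs to $U_i$ for more than $N$ indices $i$ of level $n$.
\end{itemize}
The space is \defin{effectively finite-dimensional} if it has a grid.
\end{definition}

\subsection{Covering a test}

The usual proof of (\ref{classical}) splits an r.e.\ open set into disjoint cylinders in the order of their enumeration. When the set depends on a measure, this order depends on the description of the measure. We choose the size of a cell from the value of a Lipschitz function instead. This creates overlaps, but only boundedly many.

\begin{lemma}\label{lem_cover}
Let $(U_i)$ be a grid on $Y$, and let $p\mapsto\mu_p$ be a computable map from a computable metric space $P$ to $\M(Y)$. Let $T:P\times Y\to[0,\infty]$ be lower semi-computable, with $\int T(p,\cdot)\,d\mu_p\le1$ for all $p$. There is $c>0$ with the following property: whenever $0<\tau<T(p,y)$, there is a level $n$ such that
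\[
\bm(i|p)\ge c\,\tau\,\mu_p(U_i)\qquad\text{for every $U_i$ of level $n$ containing $y$.}
\]
\end{lemma}

\begin{proof}
Let $N$ be the order of the grid, and compute an ideal point $a_i\in U_i$. By (F3) there are uniformly computable $1$-Lipschitz functions $h_k:P\times Y\to[0,1]$, $k\in\Z$, with $\{h_k>0\}=\{T>2^k\}$. Say that $i$ is \emph{$k$-active} at $p$ if
\[
2<2^{\ell(i)}h_k(p,a_i)<8 .
\]
This condition is semi-decidable. For $y\in U_i$ we have $|h_k(p,y)-h_k(p,a_i)|\le2^{-\ell(i)}$, which has two consequences.

(a) If $i$ is $k$-active and $y\in U_i$, then $1<2^{\ell(i)}h_k(p,y)<9$. So $T(p,y)>2^k$, and for given $p,y,k$ the level $\ell(i)$ takes at most four values. Thus $y$ lies in at most $4N$ sets with a $k$-active index.

(b) If $T(p,y)>2^k$, there is $n\in\N$ with $3<2^nh_k(p,y)\le6$. Every $i$ of level $n$ with $y\in U_i$ is then $k$-active.

Define the lower semi-computable function
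\[
w(i,p)=\mu_p(U_i)\sum\{2^k: i\text{ is $k$-active at }p\}.
\]
By (a),
\[
\sum_iw(i,p)\le4N\int\sum_{k:\,2^k<T(p,y)}2^k\;d\mu_p(y)\le8N\int T(p,y)\,d\mu_p(y)\le8N .
\]
Hence $\bm(i|p)\ge2c\,w(i,p)$ for some constant $c>0$. Given $0<\tau<T(p,y)$, choose $k$ with $\tau/2<2^k\le\tau$ and apply (b).
\end{proof}

\subsection{The examples of the Cantor space and Euclidean spaces}

\begin{corollary}\label{cor_cantor}
Uniformly in the measure $\mu$ and in the point, we have on $2^\omega$
\[
\bd(\omega|\mu)=\sup_n\bigl(-\log\mu[\omega\rs n]-K(\omega\rs n|\mu)\bigr)+O(1),
\]
and on $\R^q$, with $B$ ranging over the ideal balls,
\[
\bd(x|\mu)=\sup_{B\ni x}\bigl(-\log\mu(\overline B)-K(B|\mu)\bigr)+O(1).
\]
\end{corollary}

\begin{proof}
Only $\le$ needs a proof. We apply lemma \ref{lem_cover} with $p=\mu$ and $T=\bt$. On $2^\omega$ the cylinders form a grid of order $1$. On $\R^q$, put $r_n=2^{-n-2}$ and take at level $n$ the balls $B(a,2r_n)$ with $a\in(r_n/q)\Z^q$. They form a grid of order at most $(4q+1)^q$. The balls $B(a,r_n)$ already cover $\R^q$, their closed versions lie in $B(a,2r_n)$, and their numbers are computable from the grid indices.
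\end{proof}

\section{Binary representations for arbitrary measures}\label{sec_binary}

\subsection{One representation for all measures}

The computability of $\mu$ is used in \cite{HR09} to find radii of spheres having measure zero. On $X\times[0,1]$ with a suitable metric, every sphere is null for every measure $\mu\times\lambda$, and no search is needed.

\begin{theorem}\label{thm_binary}
Let $X$ be a computable metric space. There are a computable surjection $\delta:D_\delta\subseteq2^\omega\to X\times[0,1]$ with $\Pi^0_2$ domain and a computable map $\mu\mapsto\mu_\delta$ from $\M(X)$ to $\M(2^\omega)$ with the following properties.
\begin{enumerate}
\item There is a $\Pi^0_2$-set $D$, containing all but countably many points of every segment $\{x\}\times[0,1]$, such that each $(x,u)\in D$ has a unique expansion $b(x,u)$. The map $b$ is computable on $D$.
\item For every $\mu\in\M(X)$, the map $\delta:(2^\omega,\mu_\delta)\to(X\times[0,1],\mu\times\lambda)$ is a binary representation.
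\item For every $\mu\in\M(X)$, the space $(X\times[0,1],\mu\times\lambda)$ is $\mu$-isomorphic to $2^\omega$ with the uniform measure, by algorithms that do not depend on $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $X\times[0,1]$ the metric $d(x,x')+|u-u'|$, which is effectively equivalent to the usual one. Let $(B_i)$ list its ideal balls, and let $C_i$ be the complement of $\overline B_i$. A sphere meets each segment $\{x\}\times[0,1]$ in at most two points. Hence $D=\bigcap_i(B_i\cup C_i)$ is a $\Pi^0_2$-set that is co-countable in each segment. In particular $D$ is dense, and $(\mu\times\lambda)(D)=1$ for every $\mu$.

\textbf{Encoding.} For $y\in D$, put $b(y)_i=1$ if $y\in B_i$ and $b(y)_i=0$ if $y\in C_i$. This map is computable. For a word $w$ let
\[
\Gamma(w)=\bigcap_{i<|w|,\ w_i=1}B_i\ \cap\bigcap_{i<|w|,\ w_i=0}C_i ,
\]
so that $\Gamma(w)\cap D=b^{-1}[w]$. Let $\mu_\delta$ be the image of $\mu\times\lambda$ under $b$. By (F1) and Fubini's theorem, the numbers $\mu_\delta[w]=(\mu\times\lambda)(\Gamma(w))$ are lower semi-computable from $\mu$. They sum to $1$ over the words of a given length, so they are computable from $\mu$.

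\textbf{Decoding.} Let $D_\delta$ be the set of $\omega$ such that, for every $n$, the cell $\Gamma(\omega\rs n)$ is non-empty and $\omega_i=1$ for some ball $B_i$ of radius less than $2^{-n}$. This is a $\Pi^0_2$-set. For $\omega\in D_\delta$, completeness shows that the closures of the cells $\Gamma(\omega\rs n)$ have exactly one common point $\delta(\omega)$. It is computed from the centers of the small balls just mentioned.

If a point $y$ lies in the closure of every $\Gamma(\omega\rs n)$, then
\begin{equation}\label{forced}
y\in B_i\Rightarrow\omega_i=1\qquad\text{and}\qquad y\in C_i\Rightarrow\omega_i=0,
\end{equation}
because $B_i$ and $C_i$ are disjoint open sets. Since $B_i\cup C_i$ is dense, the closure of $\Gamma(w)$ is the union of the closures of $\Gamma(w0)$ and $\Gamma(w1)$. So every $y$ lies in all these closures for some $\omega$. By (\ref{forced}), this $\omega$ belongs to $D_\delta$, and $\delta(\omega)=y$. Thus $\delta$ is surjective, and by (\ref{forced}) again the only expansion of $y\in D$ is $b(y)$. It follows that $\mu_\delta(D_\delta)=1$ and that $\delta$ maps $\mu_\delta$ to $\mu\times\lambda$. This proves 1 and 2, and shows that $(b,\delta)$ is an isomorphism.

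\textbf{Passing to the uniform measure.} The measure $\mu_\delta$ is atomless, since $b$ is injective. We use the distribution function, as is done in \cite{GHR11} for computable measures. For an atomless $\nu\in\M(2^\omega)$, divide $[0,1]$ into closed intervals $I(w)$ of length $\nu[w]$, $|w|=n$, in lexicographic order. Let $\varphi(\omega)$ be the only point of $\bigcap_nI(\omega\rs n)$. Let $E$ be the set of points which, for each $n$, are interior to some $I(w)$ with $|w|=n$. For $s\in E$ these words are the prefixes of a sequence $\psi(s)$.

The set $E$ is co-countable and $\nu$-$\Pi^0_2$, and $\varphi,\psi$ are $\nu$-computable, all uniformly in $\nu$. We have $\varphi\psi=\mathrm{id}$ on $E$ and $\psi\varphi=\mathrm{id}$ on $\varphi^{-1}(E)$. Also $\psi$ maps $\lambda$ to $\nu$, so $\varphi$ maps $\nu$ to $\lambda$. Hence $(\varphi,\psi)$ is a $\nu$-isomorphism between $(2^\omega,\nu)$ and $([0,1],\lambda)$. Applying this to $\mu_\delta$ and to the uniform measure gives 3.
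\end{proof}

\begin{remark}
The representation of \cite{HR09} corresponds to a slice of this one. Let $\mu$ be computable, and consider the $u$ such that every ideal sphere meets $X\times\{u\}$ in a $\mu$-null set containing no ideal point of $X$. They form a co-countable $\Pi^0_2$-set, which has a computable element $u$ by the effective Baire theorem. The construction above, carried out in $X\times\{u\}$, gives a binary representation of $(X,\mu)$.
\end{remark}

\subsection{An expression of the universal test}

For $(x,u)\in D$ and $\omega=b(x,u)$, define
\[
S(\mu,x,u)=\sup_n\frac{\bm(\omega\rs n|\mu)}{\mu_\delta[\omega\rs n]} .
\]

\begin{theorem}\label{thm_formula}
On every computable metric space, the three quantities
\[
\bt(\mu,x),\qquad\inf_{u:\,(x,u)\in D}S(\mu,x,u),\qquad\int_0^1S(\mu,x,u)\,du
\]
agree up to constant factors independent of $\mu$ and $x$. In particular,
\[
\bd(x|\mu)=\inf_{u:\,(x,u)\in D}\ \sup_n\Bigl(-\log\mu_\delta[b(x,u)\rs n]-K\bigl(b(x,u)\rs n\,\big|\,\mu\bigr)\Bigr)+O(1).
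\]
\end{theorem}

\begin{proof}
The infimum is at most the integral, since $(x,u)\in D$ for almost every $u$.

The function $S$ is the restriction to $D$ of the lower semi-computable function
\[
\sup_w\ 1_{\Gamma(w)}(x,u)\,\frac{\bm(w|\mu)}{\mu_\delta[w]},
\]
whose integral for $\mu\times\lambda$ is at most $\sum_w\bm(w|\mu)\le1$. So $\int_0^1S(\mu,x,u)\,du$ is a uniform test, and it is at most a constant times $\bt(\mu,x)$.

Finally, let $\pi:X\times[0,1]\to X$ be the projection. By (F2), the function $\bt(\mu,\pi\delta(\omega))$ extends to a lower semi-computable function $T$ on $\M(X)\times2^\omega$. As $\pi\delta$ maps $\mu_\delta$ to $\mu$, we have $\int T(\mu,\cdot)\,d\mu_\delta\le1$. Apply lemma \ref{lem_cover} to the grid of cylinders, with $P=\M(X)$ and the map $\mu\mapsto\mu_\delta$. For every $(x,u)\in D$ it gives
\[
S(\mu,x,u)\ge c\,T(\mu,b(x,u))=c\,\bt(\mu,x).\qedhere
\]
\end{proof}

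By Markov's inequality, a random choice of $u$ is nearly as good as the best one.

\begin{corollary}
A point $x$ is $\mu$-random if and only if $S(\mu,x,u)<\infty$ for some $u$, and then this holds for almost every $u$. Moreover, for all $u$ outside a set of measure at most $2^{-k}$,
\[
\bd(x|\mu)-O(1)\le\log S(\mu,x,u)\le\bd(x|\mu)+k+O(1).
\]
\end{corollary}

\subsection{The auxiliary coordinate is needed}

\begin{theorem}\label{thm_needed}
Let $\eta$ be a computable measure on a computable metric space $Y$.
\begin{enumerate}
\item If $\eta$ is atomless, then for all $X$ and $\mu$ the space $(X\times Y,\mu\times\eta)$ is $\mu$-isomorphic to the uniform Cantor space.
\item If $\eta$ has an atom and $X$ contains a compact connected set with more than one point, there is $\mu\in\M(X)$ such that $(X\times Y,\mu\times\eta)$ is not $\mu$-isomorphic to $(2^\omega,\nu)$ for any $\nu$.
\item There is an atomless $\mu$ on $[0,1]^2$ such that $([0,1]^2,\mu)$ is not $\mu$-isomorphic to $(2^\omega,\nu)$ for any $\nu$.
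\end{enumerate}
\end{theorem}

Taking a single point for $Y$ in item 2, we see that the theorem of Hoyrup and Rojas does not extend as it stands to arbitrary measures, even on $[0,1]$. The proof uses the following form of Levin's theorem on neutral measures.

\begin{lemma}\label{lem_neutral}
Let $Z$ be a computable metric space. Every non-empty compact convex set $\K\subseteq\M(Z)$ contains a measure $\alpha$ with $\int\bt(\alpha,\cdot)\,d\beta\le1$ for all $\beta\in\K$.
\end{lemma}

\begin{proof}
Ky Fan's inequality \cite{Fan72} concerns a non-empty compact convex subset $\K$ of a Hausdorff topological vector space and a real function $f$ on $\K\times\K$ that is lower semi-continuous in the first variable and quasi-concave in the second. It says that if $f(\alpha,\alpha)\le1$ for all $\alpha$, then some $\alpha$ satisfies $f(\alpha,\beta)\le1$ for all $\beta$. Apply it to $f(\alpha,\beta)=\min\{2,\int\bt(\alpha,\cdot)\,d\beta\}$, which is concave in $\beta$, and lower semi-continuous in $\alpha$ by Fatou's lemma.
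\end{proof}

\begin{proof}[Proof of theorem \ref{thm_needed}]
An atomless computable probability space is isomorphic to $([0,1],\lambda)$ \cite{GHR11}, so 1 follows from theorem \ref{thm_binary}.

Suppose that $(F,G)$ is an $\alpha$-isomorphism from a space $(Z,\alpha)$ to $(2^\omega,\nu)$. The set $F^{-1}(D_G)$ is $\alpha$-$\Pi^0_2$ and has full measure, so it contains all $\alpha$-random points by lemma \ref{lem_full}. On this set $F$ is continuous and injective. Hence no connected set with more than one point consists of $\alpha$-random points. In both remaining cases we produce such a set.

For 2, let $C\subseteq X$ be the connected set and $y_0$ an atom of $\eta$. Apply lemma \ref{lem_neutral} to $\K=\{\mu\times\eta:\mu(C)=1\}$, obtaining $\alpha=\mu\times\eta$. Taking $\beta=\Delta_x\times\eta$ gives $\bt(\alpha,(x,y_0))\le1/\eta\{y_0\}$ for all $x\in C$. So $C\times\{y_0\}$ consists of $\alpha$-random points. Since $\mu$ is computable from $\alpha$, a $\mu$-isomorphism would be an $\alpha$-isomorphism.

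For 3, apply lemma \ref{lem_neutral} to the measures on $[0,1]^2$ whose second marginal is $\lambda$, all of which are atomless. Let $\mu$ be the result, and let $(q_j)$ list the rationals of $[0,1]$. For each $n$ choose measurably an index $j(y)\le n$ maximizing $\bt(\mu,(q_j,y))$, and let $\beta$ be the image of $\lambda$ under $y\mapsto(q_{j(y)},y)$. We get $\int\max_{j\le n}\bt(\mu,(q_j,y))\,dy\le1$. Letting $n\to\infty$, we see that $\sup_j\bt(\mu,(q_j,y))<\infty$ for almost every $y$. By lower semi-continuity, the same bound holds on the whole segment $[0,1]\times\{y\}$, which therefore consists of $\mu$-random points.
\end{proof}

\section{Complexity and dimension}\label{sec_dim}

\subsection{The spaces satisfying G\'acs's formula}

By corollary \ref{cor_cantor}, G\'acs's formula holds on $\R^q$, although binary representations need not exist there. We now determine how far this goes, for cells which shrink to their points as cylinders do.

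\begin{definition}
A system of cells $(V_i,F_i)$ is \defin{shrinking} if an ideal point $a_i\in F_i$ can be computed from $i$, and there is a computable function $\kappa:\N\times X\to\R$ such that
\[
x\in V_i\ \text{ and }\ i>\kappa(n,x)\quad\Longrightarrow\quad\diam F_i\le2^{-n}.
\]
\end{definition}

The first condition is automatic when the $V_i$ are non-empty. The second holds whenever the diameters tend to $0$ at a computable rate. Allowing the rate to depend on $x$ accommodates non-compact examples, such as the cylinders of the Baire space. Recall that a compact $X$ is \defin{effectively compact} if the finite families of ideal balls that cover it can be enumerated.

\begin{theorem}\label{thm_dimension}
For a computable metric space $X$, the following are equivalent:
\begin{enumerate}
\item G\'acs's formula holds for some shrinking system of cells on $X$;
\item $X$ is effectively finite-dimensional.
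\end{enumerate}
They imply that the covering dimension of $X$ is finite. The converse is true if $X$ is effectively compact.
\end{theorem}

To obtain a grid from the formula, we use measures that have a small atom at $x$ and record in their other weights the position and the size of this atom.

\begin{lemma}\label{lem_atom}
Let $X$ be infinite, with distinct ideal points $s_k$. There are a constant $c>0$ and a computable map $(x,\varepsilon)\mapsto\mu_{x,\varepsilon}$ from $X\times(0,1]$ to $\M(X)$ such that, for all $x,\varepsilon,k$,
\[
\mu_{x,\varepsilon}\{x\}\ge\frac{\varepsilon}{13},\qquad
\mu_{x,\varepsilon}\{s_k\}\ge\frac{2^{-k}\min\{1,d(x,s_k)\}}{13},\qquad
\bt(\mu_{x,\varepsilon},x)\ge\frac c\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $T_j=\{s_{3j},s_{3j+1},s_{3j+2}\}$, and compute rationals $\rho_j\in(0,1]$ such that the points of $T_j$ are more than $2\rho_j$ apart. For any $x$, at least two points $s\in T_j$ satisfy $d(x,s)\ge\rho_j$. Put
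\[
c_0=1,\qquad c_1=1+\varepsilon,\qquad c_{k+2}=1+\min\{1,d(x,s_k)\},
\]
and
\[
\nu=\varepsilon\Delta_x+\sum_{j\ge0}2^{-j}c_j\sum_{s\in T_j}\min\{1,d(x,s)/\rho_j\}\,\Delta_s .
\]
The total mass $m$ of $\nu$ lies in $[2,13]$, and $\nu\{x\}=\varepsilon$. Let $\mu_{x,\varepsilon}=\nu/m$. This measure is computable from $(x,\varepsilon)$, and it satisfies the first two inequalities.

We claim that $(x,\varepsilon)$ is computable from $\mu=\mu_{x,\varepsilon}$. Given $j\le J$ and $s\in T_j$, choose a computable tent function $f_s:X\to[0,1]$ with $f_s(s)=1$ that vanishes outside $B(s,\rho_j)$ and at all other points of $T_0\cup\dots\cup T_J$. If $d(x,s)\ge\rho_j$, then $f_s(x)=0$ and
\[
0\le\int f_s\,d\mu-\frac{2^{-j}c_j}{m}\le\frac1m\sum_{l>J}6\cdot2^{-l}\le3\cdot2^{-J}.
\]
This holds for at least two of the three points of $T_j$, hence for the median of the three integrals. So $c_j/m$ is computable from $\mu$, uniformly in $j$. From $c_0=1$ we recover $m$, then $\varepsilon$ and all the numbers $\min\{1,d(x,s_k)\}$, and so $x$.

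For $\mu=\mu_{x,\varepsilon}$, put $H(\mu,y)=1/\varepsilon$ if $\mu(\overline B(x,d(x,y)))<\varepsilon$, and $H(\mu,y)=0$ otherwise. By the claim, $H$ is lower semi-computable on this family of measures. By (\ref{pvalue}), its integral is at most $1$. Since $\mu\{x\}\le\varepsilon/2$, we have $H(\mu,x)=1/\varepsilon$. Now (F4) gives the third inequality.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_dimension}]
$[2\Rightarrow1]$ Let $(U_i)$ be a grid, and compute ideal points $a_i\in U_i$. By (F3) there are uniformly computable $u_i:X\to[0,2^{-i}]$ with $U_i=\{u_i>0\}$. The functions $v_n=\max\{u_i:\ell(i)=n\}$ are positive and uniformly computable. Put
\[
V_i=\{2u_i>v_{\ell(i)}\},\qquad F_i=\{2u_i\ge v_{\ell(i)}\}\cup\{a_i\}.
\]
This is a system of cells with $F_i\subseteq U_i$, and the $V_i$ of each level cover $X$. If $x\in V_i$ and $\ell(i)\le n$, then $2^{1-i}>v_{\ell(i)}(x)$, so
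\[
i<\kappa(n,x):=1-\log\min_{l\le n}v_l(x).
\]
Hence the system is shrinking. Given $0<\tau<\bt(\mu,x)$, take the level provided by lemma \ref{lem_cover}, and a cell $V_i\ni x$ of this level. Then $\bm(i|\mu)\ge c\tau\mu(F_i)$, which proves (\ref{gacs}).

$[1\Rightarrow2]$ A finite space has a grid of singletons, so assume that $X$ is infinite. By (\ref{gacs}) and lemma \ref{lem_atom}, there is a rational $\gamma\in(0,1)$ such that for every $(x,\varepsilon)$ some index $i$ satisfies
\[
x\in V_i\qquad\text{and}\qquad\bm(i|\mu_{x,\varepsilon})>\frac{13\gamma}{\varepsilon}\,\mu_{x,\varepsilon}(F_i).
\]
Write $a_i=s_{k(i)}$. The set $F_i$ contains both $x$ and $a_i$, and $\bm\le1$. So the first two inequalities of lemma \ref{lem_atom} give
\begin{equation}\label{two}
\bm(i|\mu_{x,\varepsilon})>\gamma\qquad\text{and}\qquad\min\{1,d(x,a_i)\}<2^{k(i)}\varepsilon/\gamma .
\end{equation}
Choose a computable non-decreasing function $k^*:\R\to[0,\infty)$ with $k^*(i)\ge k(i)$ for all $i\in\N$, and let
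\[
\varepsilon_n(x)=\gamma\,2^{-n-k^*(\kappa(n,x))}.
\]
For $\varepsilon=\varepsilon_n(x)$, the index $i$ above satisfies $d(x,a_i)\le2^{-n}$. This follows from (\ref{two}) if $i\le\kappa(n,x)$, and from the definition of $\kappa$ otherwise. Therefore, for each $n$, the sets
\[
W_{n,i}=\bigl\{x:\ d(x,a_i)<2^{-n+1}\ \text{ and }\ \bm(i|\mu_{x,\varepsilon_n(x)})>\gamma\bigr\},\qquad i\in\N,
\]
cover $X$. They are uniformly r.e.\ open and have diameter at most $2^{-n+2}$. Since $\sum_i\bm(i|\mu)\le1$, each point lies in fewer than $1/\gamma$ of them for a given $n$. Enumerate without repetition the pairs $(n,i)$ with $n\ge2$ and $W_{n,i}\ne\emptyset$, and give $W_{n,i}$ the level $n-2$. This is a grid.

\textbf{Covering dimension.} By Kat\v etov's theorem \cite{Kat58}, a metric space that has open covers of arbitrarily small mesh and of multiplicity at most $N$ has covering dimension at most $2(N-1)$. So a space with a grid is finite-dimensional.

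Conversely, let $X$ be effectively compact with $\dim X<N$. For each $n$ it has a finite open cover of multiplicity at most $N$ and mesh less than $2^{-n-1}$. Cover $X$ by finitely many ideal balls of radius less than $2^{-n-2}$ whose closed versions each lie in a member of this cover, and group the balls accordingly. We obtain finitely many non-empty groups of ideal balls such that:
\begin{itemize}
\item the balls cover $X$;
\item $d(s,s')+r+r'<2^{-n}$ for any balls $B(s,r)$ and $B(s',r')$ of the same group;
\item no point lies in closed balls from $N+1$ different groups.
\end{itemize}
By effective compactness these conditions are semi-decidable, so such groups can be found by search. Their unions form level $n$ of a grid.
\end{proof}

\subsection{Failure of the Levin--Schnorr criterion}

Theorem \ref{thm_dimension} leaves two possibilities in infinite dimension. Cells that do not shrink might do better, and the supremum in (\ref{gacs}) might still be finite exactly at the random points. Both are excluded as soon as $X$ contains a Hilbert cube. This is the case for every infinite-dimensional Banach space.

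\begin{theorem}\label{thm_hilbert}
Let $X$ be a computable metric space with a subspace homeomorphic to $[0,1]^\omega$, and let $(V_i)_{i\in\N}$ be any sequence of open subsets of $X$. There are $\mu\in\M(X)$ and a point $x$ that is not $\mu$-random, such that
\[
-\log\mu(V_i)-K(i|\mu)\le\log(3/2)\qquad\text{for every $i$ with $x\in V_i$.}
\]
In fact $x$ is $\mu$-computable and $\mu\{x\}=0$.
\end{theorem}

Neither the embedding nor the sets $V_i$ are assumed to be effective. We need a Borsuk--Ulam theorem for an infinite product of spheres. It follows from the cohomological argument known for finite products \cite{FH88,Ram96}.

\begin{lemma}\label{lem_bu}
Let $q_1,q_2,\dots$ be positive integers, and let $n_l\ge2^{l-1}(q_1+\dots+q_l)$. Put $Z=\prod_{l\ge1}S^{n_l}$, and let $\sigma_k:Z\to Z$ change the sign of the $k$-th factor. For any continuous maps $G_k:Z\to\R^{q_k}$ there is $z\in Z$ with $G_k(\sigma_kz)=G_k(z)$ for all $k\ge1$.
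\end{lemma}

\begin{proof}
By compactness it suffices to solve the equations with $k\le L$, for each $L$. Fix the factors beyond $L$ arbitrarily. The group $\{\pm1\}^L$ acts freely on the remaining product, with quotient $Q=\prod_{l\le L}\R P^{n_l}$. For $A\subseteq\{1,\dots,L\}$ put $\chi_A(g)=\prod_{l\in A}g_l$ and
\[
G_k^A(z)=2^{-L}\sum_{g\in\{\pm1\}^L}\chi_A(g)\,G_k(gz).
\]
Then $G_k=\sum_AG_k^A$ and $G_k^A(gz)=\chi_A(g)G_k^A(z)$. Thus $G_k(z)-G_k(\sigma_kz)=2\sum_{A\ni k}G_k^A(z)$, and it suffices to find a common zero of the maps $G_k^A$ with $k\in A$.

We use standard facts on Stiefel--Whitney classes \cite{MS74}. We have
\[
H^*(Q;\mathbb F_2)=\mathbb F_2[a_1,\dots,a_L]/(a_1^{n_1+1},\dots,a_L^{n_L+1}).
\]
Each coordinate of $G_k^A$ is a section of the line bundle over $Q$ associated with $\chi_A$, whose first class is $\sum_{l\in A}a_l$. Together they form a section of a Whitney sum with top class
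\[
\prod_{A}\prod_{k\in A}\Bigl(\sum_{l\in A}a_l\Bigr)^{q_k}.
\]
For the lexicographic order with $a_L>\dots>a_1$, the leading monomial of this polynomial is $\prod_la_l^{e_l}$, where
\[
e_l=\sum_{A:\,\max A=l}\ \sum_{k\in A}q_k\le2^{l-1}(q_1+\dots+q_l)\le n_l .
\]
So the top class is non-zero, and every section has a zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_hilbert}]
Take $q_k=2\cdot3^k$, and let $n_l$, $Z$ and $\sigma_k$ be as in lemma \ref{lem_bu}.

\textbf{A family of measures.} Let $h:\prod_{l\ge1}[-1,1]^{n_l+1}\to X$ be an embedding. By uniform continuity there are $\eta_l\in(0,1]$ such that changing only the $l$-th block, by at most $2\eta_l$ in each coordinate, moves the value of $h$ by at most $2^{-l}$. The map $e(z)=h((\eta_lz_l)_l)$ is an embedding of $Z$ into $X$, and $d(e(\sigma_kz),e(z))\le2^{-k}$. Define
\[
\mu_z=\sum_{k\ge1}2\cdot3^{-k}\,\Delta_{e(\sigma_kz)} .
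\]
This probability measure depends continuously on $z$, and $\mu_z\{e(z)\}=0$.

\textbf{The point $e(z)$ is not $\mu_z$-random.} Write $y_k=e(\sigma_kz)$, and define $\mu^{(1)}=\mu_z$ and $\mu^{(k+1)}=3\mu^{(k)}-2\Delta_{y_k}$. Then $\mu^{(k)}$ is a probability measure giving mass $2/3$ to $y_k$. So an ideal ball contains $y_k$ if and only if its $\mu^{(k)}$-measure exceeds $1/2$, which is semi-decidable. By (F1), we can therefore compute $y_k$, and then $\mu^{(k+1)}$, from $\mu^{(k)}$. Since $d(y_k,e(z))\le2^{-k}$, the point $e(z)$ is $\mu_z$-computable. Its complement is thus a $\mu_z$-r.e.\ open set of full measure, and lemma \ref{lem_full} shows that $e(z)$ is not $\mu_z$-random.

\textbf{The choice of $z$.} For $k\ge1$ and $i\in\N$, the set
\[
W_{k,i}=\{z\in Z:\ e(z)\in V_i\ \text{ and }\ \bm(i|\mu_z)>3^{-k}\}
\]
is open, because $\bm(i|\cdot)$ is lower semi-continuous. For fixed $k$, each $z$ lies in fewer than $3^k$ of these sets. Choose continuous functions $\psi_{k,i}:Z\to[0,2^{-i}]$ with $W_{k,i}=\{\psi_{k,i}>0\}$, and distinct numbers $\theta_i\in[0,1]$. Put
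\[
G_k(z)=\sum_i\psi_{k,i}(z)\,(1,\theta_i,\theta_i^2,\dots,\theta_i^{q_k-1})\in\R^{q_k}.
\]
The series converges uniformly, so $G_k$ is continuous. The difference $G_k(z)-G_k(z')$ involves fewer than $q_k$ of these Vandermonde vectors, which are therefore linearly independent. Hence $G_k(z)=G_k(z')$ implies $\psi_{k,i}(z)=\psi_{k,i}(z')$ for all $i$. Lemma \ref{lem_bu} now gives a point $z$ such that
\[
z\in W_{k,i}\ \Longrightarrow\ \sigma_kz\in W_{k,i}\qquad\text{for all $k$ and $i$.}
\]

Let $x=e(z)$ and $\mu=\mu_z$, and suppose that $x\in V_i$. Choose $k\ge1$ with $3^{-k}<\bm(i|\mu)\le3^{-k+1}$. Then $z\in W_{k,i}$, so $\sigma_kz\in W_{k,i}$, and in particular $e(\sigma_kz)\in V_i$. Therefore
\[
\mu(V_i)\ge2\cdot3^{-k}\ge\tfrac23\,\bm(i|\mu).\qedhere
\]
\end{proof}

The proof uses only that $\bm(i|\cdot)$ is lower semi-continuous, positive and of sum at most $1$. So the theorem remains true if the complexity is given any fixed oracle. On a space such as $C[0,1]$, no countable family of open sets characterizes randomness for all measures in the manner of Levin and Schnorr, whereas theorem \ref{thm_formula} gives the deficiency there up to an additive constant.

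Two questions are not settled here. We do not know whether the word ``shrinking'' can be removed from theorem \ref{thm_dimension} for effectively compact spaces. Nor do we determine which infinite-dimensional spaces containing no Hilbert cube satisfy the qualitative Levin--Schnorr criterion for all measures.

\begin{thebibliography}{99}

\bibitem{AIMS19} U.~Andrews, G.~Igusa, J.~S.~Miller, M.~I.~Soskova, Characterizing the continuous degrees, Israel J. Math. 234 (2019) 743--767.

\bibitem{BGHRS11} L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas, A.~Shen, Algorithmic tests and randomness with respect to a class of measures, Proc. Steklov Inst. Math. 274 (2011) 34--89. arXiv:1103.1529.

\bibitem{Can26} J.~Canel, A randomness test formalism for neutral measures and beyond, arXiv:2609.28742 (2026).

\bibitem{DM13} A.~R.~Day, J.~S.~Miller, Randomness for non-computable measures, Trans. Amer. Math. Soc. 365 (2013) 3575--3591.

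\bibitem{FH88} E.~Fadell, S.~Husseini, An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems, Ergodic Theory Dynam. Systems 8* (1988) 73--85.

\bibitem{Fan72} K.~Fan, A minimax inequality and applications, in: Inequalities III, Academic Press, 1972, 103--113.

\bibitem{Gac80} P.~G\'acs, Exact expressions for some randomness tests, Z. Math. Logik Grundlag. Math. 26 (1980) 385--394.

\bibitem{Gac05} P.~G\'acs, Uniform test of algorithmic randomness over a general space, Theoret. Comput. Sci. 341 (2005) 91--137.

\bibitem{Gac21} P.~G\'acs, Lecture notes on descriptional complexity and randomness, arXiv:2105.04704 (2021).

\bibitem{GHR11} P.~G\'acs, M.~Hoyrup, C.~Rojas, Randomness on computable probability spaces---a dynamical point of view, Theory Comput. Syst. 48 (2011) 465--485.

\bibitem{HR09} M.~Hoyrup, C.~Rojas, Computability of probability measures and Martin-L\"of randomness over metric spaces, Inform. and Comput. 207 (2009) 830--847. arXiv:0709.0907.

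\bibitem{Kat58} M.~Kat\v etov, On the relation between the metric and topological dimensions, Czechoslovak Math. J. 8 (1958) 163--166.

\bibitem{KP22} T.~Kihara, A.~Pauly, Point degree spectra of represented spaces, Forum Math. Sigma 10 (2022) e31.

\bibitem{Lev76} L.~A.~Levin, Uniform tests of randomness, Soviet Math. Dokl. 17 (1976) 337--340.

\bibitem{Mil04} J.~S.~Miller, Degrees of unsolvability of continuous functions, J. Symbolic Logic 69 (2004) 555--584.

\bibitem{MS74} J.~W.~Milnor, J.~D.~Stasheff, Characteristic Classes, Princeton University Press, 1974.

\bibitem{Miy14} K.~Miyabe, Algorithmic randomness over general spaces, Math. Log. Q. 60 (2014) 184--204.

\bibitem{Ram96} E.~A.~Ramos, Equipartition of mass distributions by hyperplanes, Discrete Comput. Geom. 15 (1996) 147--167.

\bibitem{Rut18} J.~Rute, Schnorr randomness for noncomputable measures, Inform. and Comput. 258 (2018) 50--78. arXiv:1607.04679.

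\end{thebibliography}

\end{document}
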